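# Effective Numbers of Studies in Random-Effects Meta-Analysis: Sharp Conditions for the Validity of the Hartung–Knapp Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartung–Knapp–Sidik–Jonkman interval is widely recommended for the mean effect in a random-effects meta-analysis. It is exact when the study variances are equal. For unequal variances, the evidence on its validity has come mainly from simulation. We give necessary and sufficient conditions for asymptotic validity, uniformly in the heterogeneity variance, in terms of the Kish effective number $k_{\rm eff}$ of the $k$ studies. The DerSimonian–Laird and Paule–Mandel versions are valid if and only if $k_{\rm eff}/\sqrt k\to\infty$. The restricted maximum likelihood version is valid if and only if $k_{\rm eff}\to\infty$. Sufficiency follows from finite-sample bounds that hold for every design. For the Paule–Mandel version we also bracket the worst-case coverage for each $k$ and show that it tends to exactly half the nominal level.

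**Keywords:** coverage probability; effective sample size; heterogeneity variance; meta-analysis; restricted maximum likelihood

## 1. Introduction

Random-effects meta-analysis combines study estimates with weights that depend on an estimated heterogeneity variance. The interval of Hartung and Knapp (2001) and Sidik and Jonkman (2002), abbreviated HKSJ, rescales the usual standard error and uses a Student critical value. With equal study variances it is the one-sample $t$ interval. In practice the variances may differ by orders of magnitude, and the analyst needs to know for which designs the stated coverage can be trusted.

Simulations show that HKSJ usually improves on the normal interval, but can undercover when studies differ greatly in size (IntHout et al., 2014; Röver et al., 2015). Langan et al. (2019) compare heterogeneity estimators by simulation and recommend restricted maximum likelihood (REML). The justification of van Aert and Jackson (2019) treats the weights as known up to a common factor.

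The closest theory concerns the heterogeneity estimators themselves. Datta et al. (2005) and Jackson et al. (2010) show that moment estimators lose efficiency under unequal variances. Crainiceanu and Ruppert (2004) use a spectral representation to study likelihood estimates on the boundary. Expansions of the kind used by Datta et al. assume that the variances stay bounded away from zero and infinity, which excludes the designs at issue. We know of no earlier result that characterizes the designs for which HKSJ is valid.

We show that one number settles the question: the effective sample size of Kish (1965), computed from the inverse-variance weights. REML needs this number to be large. The two common moment estimators need it to be large relative to $\sqrt k$. Well below that threshold their coverage can fall to one half or less, even when every study has a vanishing share of the weight. The modification of Knapp and Hartung (2003) changes neither threshold.

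Section 2 fixes the model and the intervals. Section 3 states the results, Section 4 applies them to two designs, and Section 5 discusses limitations. Sections S-A and S-B of the Supplement contain complete proofs.

## 2. Setup: Model, Estimators, and Intervals

### 2.1 Model and weights

We observe $k\ge2$ independent estimates
$$y_i\sim N(\mu,\,v_i+\theta),\qquad i=1,\dots,k .$$
The *design* $0<v_1\le\dots\le v_k$ is known. The mean $\mu$ and the heterogeneity variance $\theta\ge0$ are unknown. For a working value $s\ge0$, put
$$w_i(s)=\frac1{v_i+s},\qquad W(s)=\sum_iw_i(s),$$
$$\hat\mu(s)=\frac{\sum_iw_i(s)y_i}{W(s)},\qquad Q(s)=\sum_iw_i(s)\{y_i-\hat\mu(s)\}^2 .$$
Because $Q(s)=\min_m\sum_iw_i(s)(y_i-m)^2$, the function $Q$ is continuous and nonincreasing.

### 2.2 Three heterogeneity estimators

The estimators of DerSimonian and Laird (1986) and Paule and Mandel (1982) are
$$\hat\theta_{\rm DL}=\max\Big\{0,\ \frac{Q(0)-(k-1)}{W(0)-\sum_iw_i(0)^2/W(0)}\Big\},\qquad 
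\hat\theta_{\rm PM}=\min\{s\ge0:Q(s)\le k-1\}.$$
Both vanish exactly when $Q(0)\le k-1$. The REML estimator is a global maximizer over $[0,\infty)$ of the likelihood of the contrasts of $y$, with ties resolved by any measurable rule based on the contrasts.

### 2.3 The interval and its coverage

Let $t_\alpha$ and $z_\alpha$ be the upper $\alpha/2$ points of $t_{k-1}$ and $N(0,1)$. We study
$$\hat\mu(\hat\theta)\pm t_\alpha\sqrt{\hat q/W(\hat\theta)} .$$
HKSJ takes $\hat q=Q(\hat\theta)/(k-1)$. The modified interval takes the larger of this value and one. Every result below holds for both choices.

Write $\operatorname{cov}_\alpha(v,\theta)$ for the coverage, which does not depend on $\mu$. The largest coverage error of a design is
$$\Delta(v)=\sup_{\theta\ge0}\ \sup_{0<\alpha<1}\,|\operatorname{cov}_\alpha(v,\theta)-(1-\alpha)| .$$
Throughout, $C$ and $c$ denote positive absolute constants whose values may change.

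## 3. The Effective-Number Criterion

### 3.1 Definition and basic properties

**Definition 1 (Effective number of studies).** Let $n(s)=W(s)^2/\sum_iw_i(s)^2$, and let $p_i=w_i(0)/W(0)$ be the weight shares. The effective number of studies is
$$k_{\rm eff}=n(0)=1\Big/\sum_ip_i^2 .$$

Since $p_1^2\le1/k_{\rm eff}\le p_1$, the effective number diverges exactly when the largest share vanishes.

Its role appears in the variance of $X(s)=\sqrt{W(s)}\{\hat\mu(s)-\mu\}$:
$$\operatorname{Var}X(s)=\frac{\sum_iw_i(s)^2(v_i+\theta)}{W(s)}=1+\frac{(\theta-s)W(s)}{n(s)} .\tag{3.1}$$
This is the ratio of the true variance of $\hat\mu(s)$ to its reported variance. Moment estimators can err by an amount of order $\sqrt k/W$, which suggests comparing $\sqrt k$ with $k_{\rm eff}$.

### 3.2 Coverage results

**Theorem 1 (Moment estimators).** *Let $\hat\theta$ be the DL or PM estimator.*

*(a) For every design,*
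$$\Delta(v)\le C\big(\sqrt k/k_{\rm eff}\big)^{1/5}.$$

*(b) Along any sequence of designs with $k\to\infty$ and $k_{\rm eff}/\sqrt k\to\kappa<\infty$,*
$$\liminf\ \sup_\theta\,\{1-\operatorname{cov}_\alpha(v,\theta)\}\ \ge\ \sup_{L>0}\ 2\,\Phi\Big(-\frac{L\kappa}{\sqrt2}\Big)\,\Phi\Big(-\frac{z_\alpha}{\sqrt{1+L}}\Big).$$
*For $\kappa=0$ the right side equals $1/2$ at every level.*

*Proof sketch.* Changes in the weights are ordered by the study variances. A maximal inequality therefore controls $X(s)$ without any bound on $v_k/v_1$. For (b), take $\theta=Lk_{\rm eff}/W(0)$. The estimate is then zero with nonvanishing probability, while (3.1) equals $1+L$ at $s=0$. Section S-B.1 gives the full proof.

**Theorem 2 (REML).** *Let $\hat\theta$ be the REML estimator.*

*(a) For every design,*
$$\Delta(v)\le C\,k_{\rm eff}^{-1/24}.$$

*(b) Along any sequence of designs with $k\to\infty$ and $k_{\rm eff}\le K$,*
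$$\liminf\ \sup_\theta\,\{1-\operatorname{cov}_\alpha(v,\theta)\}\ \ge\ c\,\Phi\Big(-z_\alpha\sqrt{1-1/(2K)}\Big).$$

*Proof sketch.* With high probability, the score points toward $\theta$ wherever the weights differ appreciably from their true values. This locates every maximizer, even when the likelihood has several modes. For (b), we bound the probability of a zero estimate from below, uniformly over designs. Section S-B.2 gives the full proof.

**Corollary 1 (Characterization).** *For a sequence of designs with $k\to\infty$, the following are equivalent.*

1. *$\Delta(v)\to0$.*
2. *$\liminf\inf_\theta\operatorname{cov}_\alpha(v,\theta)\ge1-\alpha$ for every $\alpha\in(0,1)$.*
3. *$k_{\rm eff}/\sqrt k\to\infty$ if the estimator is DL or PM, and $k_{\rm eff}\to\infty$ if it is REML.*

*Proof.* Parts (a) show that 3 implies 1, and 1 clearly implies 2. If 3 fails, part (b) applies along a subsequence. It bounds the limiting error below by $a\Phi(-bz_\alpha)$, where $a>0$ and $b<1$ do not depend on $\alpha$. This exceeds $\alpha=2\Phi(-z_\alpha)$ for all small $\alpha$. ∎

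### 3.3 Worst-case coverage

Let $\underline c_k(\alpha)=\inf_{v,\theta}\operatorname{cov}_\alpha(v,\theta)$, where the infimum runs over all designs with $k$ studies.

**Theorem 3 (Coverage without design conditions).**

*(a) For DL and PM, every $k$ and every $\alpha$,*
$$\underline c_k(\alpha)\le P(\chi^2_{k-1}>k-1).$$

*(b) For PM,*
$$\underline c_k(\alpha)\ge P(\chi^2_{k-1}>k-1)-P(\chi^2_k>k-1+t_\alpha^2).$$

*(c) For PM, $\ \underline c_k(\alpha)\to(1-\alpha)/2$ as $k\to\infty$.*

*Proof sketch.* One very precise study makes the interval miss whenever the estimate is zero. Conversely, PM overestimates $\theta$ whenever the pivot $Q(\theta)$ exceeds $k-1$, and (3.1) is at most one for $s\ge\theta$. Section S-B.3 gives the full proof.

The bound in (a) is below one half and does not depend on $\alpha$. No enlargement of the critical value that depends only on $k$ can therefore repair these intervals. For small $k$, parts (a) and (b) nearly coincide.

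**Table 1.** Worst-case coverage of the nominal 95% PM interval. Bounds are rounded outward.

| $k$ | 2 | 3 | 4 | 5 | limit |
|---|---|---|---|---|---|
| Lower bound | 0.317 | 0.367 | 0.380 | 0.366 | 0.475 |
| Upper bound | 0.318 | 0.368 | 0.392 | 0.407 | 0.475 |

## 4. Application: Two Unbalanced Designs

**One large trial.** Give one study the share $k^{-1/5}$ and divide the remaining weight equally. Then $k_{\rm eff}\sim k^{2/5}$, and every share tends to zero. The REML interval is asymptotically exact, uniformly in $\theta$. The least coverage of the DL and PM intervals is at most $1/2+o(1)$.

**Many imprecise studies.** Start with $m$ equally precise studies, for which unmodified HKSJ is exact. Add $m^3$ studies with negligible total weight. Then $k_{\rm eff}\sim m=o(\sqrt k)$, and the same contrast holds. The added studies carry almost no information about $\mu$, but each contributes noise to $Q$.

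The failure also occurs at conventional levels near the threshold. For $\alpha=0.05$, Theorem 1(b) gives a limiting error above $0.06$ at $\kappa=0.5$ (take $L=2$) and above $0.15$ at $\kappa=0.1$ (take $L=6$).

## 5. Discussion

The effective number can be computed before any outcome is seen. It determines whether HKSJ is asymptotically valid, and it identifies designs in which REML succeeds while both moment estimators fail.

**Limitations.** We work in the standard normal model with known study variances. The constants in Theorems 1 and 2 are not evaluated, and the exponents are not optimized. Those theorems therefore do not certify the coverage of a particular small meta-analysis. When $0<\kappa<\infty$, and for REML with bounded $k_{\rm eff}$, we prove undercoverage at all sufficiently small $\alpha$ rather than at every $\alpha$.

**Extensions.** The exact worst-case coverage for DL and REML remains to be found. For meta-regression, we expect leverages to take the place of the weight shares.

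---

# Supplement

## S-A. Notation and Auxiliary Results

Write $y_i-\mu=(v_i+\theta)^{1/2}Z_i$ with independent standard normal $Z_i$. Define
$$u_i(s)=(\theta-s)w_i(s),\qquad \pi_i=\frac{w_i(\theta)}{W(\theta)},\qquad V(s)=\sum_i\pi_iu_i(s)^2,\qquad G_k=\frac{\sum_iZ_i^2-k}{\sqrt{2k}} .$$
Then $w_i(s)/w_i(\theta)=1+u_i(s)$. Each $|u_i(s)|$ increases as $s$ moves away from $\theta$ in either direction, and
$$Q(s)=\sum_i\{1+u_i(s)\}Z_i^2-X(s)^2 .\tag{A.1}$$
The interval covers $\mu$ when $|T|\le t_\alpha$, where $T=X(\hat\theta)/\sqrt{\hat q}$.

As $k\to\infty$, $G_k$ is asymptotically standard normal and asymptotically independent of any fixed number $d$ of linear functions of $Z$. Indeed, their span contributes at most a $\chi^2_d$ term to $\sum_iZ_i^2$, and the remainder is independent of them.

**Lemma A.1 (Weights).** *For all $s\ge0$, $n(s)\ge k_{\rm eff}$ and $w_1(s)/W(s)\le p_1$. If $|s-\theta|W(\theta)\le k_{\rm eff}/2$, then*
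$$\tfrac12W(\theta)\le W(s)\le2W(\theta),\qquad V(s)\le4|s-\theta|W(\theta)/k_{\rm eff}.$$

*Proof.* Cauchy–Schwarz gives
$$(1/n)'=-2\Big\{W\sum_i w_i^3-\Big(\sum_i w_i^2\Big)^2\Big\}\Big/W^3\le0 .$$
Also $W/w_1=\sum_i(v_1+s)/(v_i+s)$ is nondecreasing. This proves the first sentence.

Since $(1/W)'=1/n$, we have $|1/W(s)-1/W(\theta)|\le|s-\theta|/k_{\rm eff}\le1/\{2W(\theta)\}$. This gives the bounds on $W(s)$.

Put $a=\min(s,\theta)$ and $b=\max(s,\theta)$. Because $(b-a)w_i(b)\le1$,
$$W(\theta)V(s)=(b-a)^2\sum_iw_i(s)^2w_i(\theta)\le(b-a)\sum_iw_i(a)^2\le(b-a)\frac{4W(\theta)^2}{k_{\rm eff}} .\qquad∎$$

**Lemma A.2 (Maximal inequality).** *Let $0<b_1\le\dots\le b_r$, and put $f_j(s)=(\theta-s)/(b_j+s)$ with $f_j(\infty)=-1$. Let $\xi_j$ be independent and centered. For $s'\in[0,\infty]$,*
$$E\sup_{s\text{ between }\theta\text{ and }s'}\Big(\sum_jf_j(s)\xi_j\Big)^2\le16\sum_jf_j(s')^2E\xi_j^2 .$$

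*Proof.* Assume $s'\ne\theta$. The ratios $f_j(s)/f_j(s')$ lie in $[0,1]$ and are monotone in $j$. Summation by parts bounds the absolute value of the sum by $2\max_m|\sum_{j\le m}f_j(s')\xi_j|$. Apply Doob's $L^2$ inequality. ∎

**Lemma A.3 (Reduction to weight error).** *For any estimator $\hat\theta\ge0$, any $\alpha$, and $0<\eta\le1/2$,*
$$|\operatorname{cov}_\alpha(v,\theta)-(1-\alpha)|\le P\{V(\hat\theta)>\eta^2\}+C(\eta+k^{-1/2})^{1/2}.$$

*Proof.* Since $V(\infty)=1$, the set $\{s\ge0:V(s)\le\eta^2\}$ is a compact interval $[s_-,s_+]$ containing $\theta$. All suprema below are over this interval.

Let $N=\sum_i\sqrt{\pi_i}Z_i$, which is standard normal. Then
$$X(s)=\frac{N+\sum_iu_i(s)\sqrt{\pi_i}Z_i}{\{1+\sum_i\pi_iu_i(s)\}^{1/2}},\qquad \Big|\sum_i\pi_iu_i(s)\Big|\le\eta .$$
Lemma A.2, applied on each side of $\theta$, gives $E\sup\{X(s)-N\}^2\le C\eta^2$.

Both $\pi_i$ and $|u_i(s)|$ are nonincreasing in $i$. Chebyshev's sum inequality therefore gives
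$$k^{-1}\sum_i|u_i(s_\pm)|\le\sum_i\pi_i|u_i(s_\pm)|\le\eta .$$
Using $|u_i(s)|\le|u_i(s_-)|+|u_i(s_+)|$ in (A.1), we obtain
$$E\sup\Big|\frac{Q(s)}{k-1}-1\Big|\le\frac{\sqrt{2k}+1+2k\eta+C}{k-1}\le C(\eta+k^{-1/2}).$$

Put $h=(\eta+k^{-1/2})^{1/2}$. We may assume $h\le1/2$. By Markov's inequality, $|X(\hat\theta)-N|\le h$ and $|\hat q-1|\le h$ outside an event of probability at most $P\{V(\hat\theta)>\eta^2\}+Ch$. Off that event,
$$\{|N|\le x\sqrt{1-h}-h\}\subset\{|T|\le x\}\subset\{|N|\le x\sqrt{1+h}+h\}.$$
Both outer probabilities are within $Ch$ of $P(|N|\le x)$, uniformly in $x\ge0$. The same comparison shows that $P(|t_{k-1}|\le x)$ is within $Ch$ of $P(|N|\le x)$. Take $x=t_\alpha$. ∎

## S-B. Proofs of the Coverage Theorems

### S-B.1 Proof of Theorem 1: Moment Estimators

Put $\varepsilon=\sqrt k/k_{\rm eff}$ and $M=\varepsilon^{-1/5}$. Then $k^{-1/2}\le\varepsilon$ and $1/k_{\rm eff}\le\varepsilon$, so $M\le\sqrt k$. For (a) we may assume that $\varepsilon$ is below a small absolute constant. Steps 1 and 2 show that
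$$P\{V(\hat\theta)>4M\varepsilon\}\le C/M.\tag{B.1}$$
Lemma A.3 with $\eta^2=4M\varepsilon=4\varepsilon^{4/5}$ then proves (a).

**Step 1: Paule–Mandel.** Let $\delta=M\sqrt k/W(\theta)$. Let $s$ be $\theta+\delta$, or $\theta-\delta$ when that is nonnegative. Put $B=\sum_iu_i(s)=(\theta-s)W(s)$. Lemma A.1 gives $|B|\ge M\sqrt k/2$. By (A.1), $Q(s)-(k-1)=B+e$, where
$$e=\sqrt{2k}\,G_k+\sum_iu_i(s)(Z_i^2-1)+1-X(s)^2 .$$
We have $\sum_iu_i(s)^2=B^2/n(s)\le B^2/k_{\rm eff}$. Together with (3.1), this yields
$$E|e|\le\sqrt{2k}+|B|\sqrt{2/k_{\rm eff}}+2+|B|/k_{\rm eff}\le C|B|/M .$$
Thus, outside probability $C/M$, the difference $Q(s)-(k-1)$ has the sign of $\theta-s$ at these values of $s$. Monotonicity of $Q$ gives $|\hat\theta-\theta|\le\delta$, and Lemma A.1 gives (B.1).

**Step 2: DerSimonian–Laird.** Let $\tilde\theta$ be the untruncated estimator. Its denominator is $W(0)(1-1/k_{\rm eff})\ge W(0)/2$, and it is unbiased by (A.1) and (3.1).

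The statistic $Q(0)$ is the squared norm of an orthogonal projection of a centered normal vector with independent coordinates of variances $1+\theta w_i(0)$. Hence
$$\operatorname{Var}Q(0)\le2\sum_i\{1+\theta w_i(0)\}^2\le4k+4\theta^2W(0)^2/k_{\rm eff}.$$
Truncation does not increase the error. Outside probability $C/M$, therefore,
$$|\hat\theta-\theta|\le M\max\big\{\sqrt k/W(0),\ \theta/\sqrt{k_{\rm eff}}\big\}.$$

If the first term is the larger, Lemma A.1 and $W(\theta)\le W(0)$ give $V(\hat\theta)\le4M\varepsilon$. Otherwise $\hat\theta\ge\theta/2>0$, so
$$|u_i(\hat\theta)|\le|\hat\theta-\theta|/\hat\theta\le2M/\sqrt{k_{\rm eff}} .$$
In that case $V(\hat\theta)\le4M^2/k_{\rm eff}\le4M\varepsilon$. This proves (B.1).

**Step 3: Undercoverage.** Fix $L>0$ and take $\theta=Lk_{\rm eff}/W(0)$. By (3.1), $X(0)\sim N(0,1+L)$. By (A.1),
$$Q(0)\le\sum_iZ_i^2+Lk_{\rm eff}\sum_ip_iZ_i^2 .$$
The last term has mean $Lk_{\rm eff}$ and variance $2L^2k_{\rm eff}=o(k)$. Consequently,
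$$Q(0)-(k-1)\le\sqrt{2k}\,\{G_k+L\kappa/\sqrt2+o_P(1)\}.$$
When $Q(0)\le k-1$, we have $\hat\theta=0$ and $\hat q\le1$, so $|T|\ge|X(0)|$. Part (b) follows because $G_k$ and $X(0)$ are asymptotically independent and $t_\alpha\to z_\alpha$. ∎

### S-B.2 Proof of Theorem 2: REML

**Step 1: Spectral form.** Let $\lambda_1\le\dots\le\lambda_{k-1}$ be the eigenvalues of $\operatorname{diag}(v)$ compressed to $\mathbf 1^\perp$. By Cauchy interlacing, $v_j\le\lambda_j\le v_{j+1}$. In an orthonormal eigenbasis the contrasts are $(\lambda_j+\theta)^{1/2}\zeta_j$, with independent standard normal $\zeta_j$.

Put $\tilde u_j(s)=(\theta-s)/(\lambda_j+s)$ and $D(s)=\sum_j\tilde u_j(s)^2$. Twice the score is
$$U(s)=\sum_j\frac{\{1+\tilde u_j(s)\}\zeta_j^2-1}{\lambda_j+s}.$$
Define
$$F(s)=(\theta-s)U(s)=\sum_j\tilde u_j(s)^2\zeta_j^2+\sum_j\tilde u_j(s)(\zeta_j^2-1).$$
An interior maximizer has $U=0$, and a maximizer at zero has $U(0)\le0$. In both cases $F(\hat\theta)\le0$.

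**Step 2: Locating every maximizer.** We claim that, for $M\ge1$,
$$P\{F(s)\le0\text{ for some }s\text{ with }D(s)\ge M^2\}\le CM^{-1/4}.\tag{B.2}$$

Fix one side of $\theta$, and let $r=2^lM$ for an integer $l\ge0$. The set $\{r^2\le D\le4r^2\}$ on that side, if nonempty, is a closed interval in $[0,\infty]$. Its endpoint $s_0$ nearer to $\theta$ has $D(s_0)=r^2$. Throughout the interval, the first sum in $F$ is at least its value at $s_0$.

For $c_j\ge0$ summing to one and $x>0$, the exponential Markov inequality gives
$$P\Big(\sum_jc_j\zeta_j^2\le x\Big)\le e^{1/2}\prod_j(1+c_j/x)^{-1/2}\le\sqrt{ex}.$$
Taking $x=r^{-1/2}$, the first sum exceeds $r^{3/2}$ outside probability $\sqrt e\,r^{-1/4}$.

By Lemma A.2, the supremum of the absolute second sum over the interval has second moment at most $128r^2$. It is therefore below $r^{3/2}$ outside probability $128/r$. Summing over $l$ and both sides proves (B.2).

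**Step 3: Proof of (a).** We may assume that $k_{\rm eff}$ is large, so that $p_1\le1/2$. The vector
$$x=e_1-\sum_{i\ge2}\frac{p_i}{1-p_1}\,e_i$$
lies in $\mathbf1^\perp$ and has norm at least one. Since $p_iv_i=p_1v_1$ for all $i$, it satisfies $\sum_iv_ix_i^2=v_1/(1-p_1)$. Hence $\lambda_1\le2v_1$ and $|u_1|\le2|\tilde u_1|$.

Interlacing gives $|u_{j+1}|\le|\tilde u_j|$. By Lemma A.1,
$$V(s)\le p_1\sum_iu_i(s)^2\le5D(s)/\sqrt{k_{\rm eff}} .$$
Apply (B.2) with $M=k_{\rm eff}^{1/6}$ and Lemma A.3 with $\eta^2=5k_{\rm eff}^{-1/6}$. This proves (a).

**Step 4: A uniform atom at zero.** We show that, when $\theta=0$,
$$P\{U(s)<0\text{ for all }s\ge0\}\ge c\tag{B.3}$$
for every design. We use the fact that decreasing events in independent variables are positively correlated (Esary et al., 1967). All events in this step are decreasing in $(\zeta_j^2)$, so lower bounds on their probabilities may be multiplied.

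Fix a large absolute integer $J$. If $k-1\le J$, the event that all $\zeta_j^2\le1/2$ suffices. Otherwise let
$$E_1=\{\zeta_j^2\le1/2\text{ for all }j\le J\},\qquad E_2=\{U(s)<0\text{ for all }s\ge\lambda_J\}.$$
For $s\ge\lambda_J$ we have $D(s)\ge J/4$ and $F(s)=-sU(s)$. Thus (B.2) gives $P(E_2)\ge1/2$ when $J$ is large.

For $s\le\lambda_J$, on $E_1$,
$$U(s)\le-\frac{J}{4\lambda_J}+\sum_{j>J}c_j\frac{\zeta_j^2-1}{\lambda_j},\qquad c_j=\Big(\frac{\lambda_j}{\lambda_j+s}\Big)^2 .\tag{B.4}$$
For $j>J$, the $c_j$ are nondecreasing and lie in $[1/4,1]$. Put $\sigma^2=\sum_{j>J}\lambda_j^{-2}$ and $R_m=\sum_{j\ge m}(\zeta_j^2-1)/\lambda_j$. The sum in (B.4) equals
$$c_{J+1}R_{J+1}+\sum_{m>J+1}(c_m-c_{m-1})R_m .$$
By Kolmogorov's inequality, $E_3=\{\max_{m>J}R_m\le2\sigma\}$ has probability at least $1/2$. There are two cases.

- Suppose $\sigma\lambda_J<J/8$. On $E_3$ the sum is at most $2\sigma$, so (B.4) is negative.
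- Suppose $\sigma\lambda_J\ge J/8$. Then $1/(\sigma\lambda_j)\le8/J$ for $j>J$. By the Berry–Esseen theorem, $E_4=\{R_{J+1}\le-8\sigma\}$ has probability at least $\Phi(-8/\sqrt2)-C/J$, which is positive for large $J$. On $E_3\cap E_4$ the sum is at most $-2\sigma+\tfrac32\sigma<0$.

Multiplying the probability bounds proves (B.3).

**Step 5: Proof of (b).** Take $\theta=1/W(0)$, and let $P_0$ and $P_\theta$ be the two laws of the contrasts. With $x_j=\theta/\lambda_j\le p_j$,
$$E_\theta\Big(\frac{dP_0}{dP_\theta}\Big)^2=\prod_j\Big(1+\frac{x_j^2}{1+2x_j}\Big)^{1/2}\le e^{1/2}.$$
Cauchy–Schwarz and (B.3) give $P_\theta(\hat\theta=0)\ge c$.

Also $Q(0)\le\sum_i(1+p_i)Z_i^2$. For fixed $\gamma>0$, the event $\{\hat\theta=0,\ \hat q\le1+\gamma\}$ therefore has probability at least $c-o(1)$. It depends only on the contrasts.

The estimator $\hat\mu(\theta)$ is independent of the contrasts, and $\hat\mu(0)-\hat\mu(\theta)$ is a contrast. Given the contrasts, $X(0)$ is thus normal with variance $W(0)/W(\theta)$. Moreover,
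$$\frac{W(\theta)}{W(0)}=\sum_i\frac{p_i}{1+p_i}\le1-\frac1{2k_{\rm eff}}\le1-\frac1{2K}.$$
A two-sided normal tail is smallest at mean zero. The noncoverage probability is therefore at least
$$\{c-o(1)\}\,2\Phi\Big(-t_\alpha\sqrt{(1+\gamma)\{1-1/(2K)\}}\Big).$$
Let $k\to\infty$ and then $\gamma\to0$. ∎

### S-B.3 Proof of Theorem 3: Worst-Case Coverage

**Step 1: Proof of (a).** Take $v_1=\epsilon^2$, $v_2=\dots=v_k=1$ and $\theta=\epsilon$. As $\epsilon\to0$ with $Z$ fixed, $Q(0)\to\sum_{i\ge2}Z_i^2$ and $|X(0)|\to\infty$ almost surely. On $\{\sum_{i\ge2}Z_i^2<k-1\}$, eventually $\hat\theta=0$, $\hat q\le1$, and the interval misses. Fatou's lemma gives (a).

**Step 2: Proof of (b).** Suppose $Q(\theta)>k-1$. Then $\hat\theta>\theta$ and $Q(\hat\theta)=k-1$, so $\hat q=1$ and all $u_i(\hat\theta)\le0$. By (A.1),
$$T^2\le\sum_iZ_i^2-(k-1).$$
Part (b) follows because $Q(\theta)\sim\chi^2_{k-1}$.

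**Step 3: The lower limit in (c).** Consider any sequence of designs and values of $\theta$. For $s\ge\theta$, put $a_i(s)=-u_i(s)\in[0,1)$. The sum $\sum_ia_i(s)$ increases continuously from $0$ to $k$. For fixed $g>0$ and large $k$, define $s_k(g)$ by $\sum_ia_i=g\sqrt{2k}$. Evaluating the $a_i$ at $s_k(g)$, we have
$$X(s_k(g))=\frac{Y_k(g)}{\sqrt g},\qquad Y_k(g)=(2k)^{-1/4}\sum_i\sqrt{a_i(1-a_i)}\,Z_i .$$
Each $a_i$ increases with $g$, and
$$\big\{\sqrt{a(1-a)}-\sqrt{a'(1-a')}\big\}^2\le|a-a'| .$$
Hence $EY_k(g)^2\le g$ and $E\{Y_k(g)-Y_k(g')\}^2\le|g-g'|$.

By Kolmogorov's criterion, these Gaussian processes are tight on compact subintervals of $(0,\infty)$. Along a subsequence, $(G_k,Y_k)$ converges to $(G,Y)$. Here $Y$ is a continuous centered Gaussian process with $EY(g)^2\le g$, and $G$ is an independent standard normal variable.

For fixed $g$, we have $\sum_ia_i^2\le g\sqrt{2k}$ and $EX(s_k(g))^2\le1$. Equation (A.1) gives
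$$Q(s_k(g))-(k-1)=\sqrt{2k}\,\{G_k-g+o_P(1)\}.$$
Apply this on a finite grid of values of $g$ and use the monotonicity of $Q$. On $\{g_0\le G_k\le g_1\}$, where $0<g_0<g_1$, it follows that $\hat\theta=s_k(G_k+o_P(1))$, and that $\hat q=1$ outside an event of vanishing probability.

On this event $T$ therefore has the limit $Y(G)/\sqrt G$. Given $G$, that limit is centered normal with variance at most one. The lower limit of the coverage is thus at least $(1-\alpha)P(g_0\le G\le g_1)$. Letting $g_0\to0$ and $g_1\to\infty$ gives $\liminf\underline c_k(\alpha)\ge(1-\alpha)/2$.

**Step 4: Attainment.** Take $v_1=k^{-4}$, $v_2=\dots=v_k=1$ and $\theta=k^{-2}$. At $s_k(g)$ the values $a_2,\dots,a_k$ are equal, so $\sum_ia_i^2=O(1)$. Hence
$$\operatorname{Var}X(s_k(g))=1-\sum_ia_i^2\Big/\sum_ia_i\to1 .$$
By Step 3, the event $\{G_k>0\}$ contributes $(1-\alpha)/2+o(1)$ to the coverage.

For the complementary event, note that
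$$Q(0)\le\sum_{i\ge2}(y_i-y_1)^2=\sum_iZ_i^2+O_P(1).$$
Thus $P(G_k\le0,\ \hat\theta>0)\to0$. By (3.1), $\operatorname{Var}X(0)\to\infty$, so the event $\{\hat\theta=0\}$ contributes $o(1)$ to the coverage. The total coverage tends to $(1-\alpha)/2$. ∎
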